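\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{mathptmx,cite,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of Biegert's Representation Theorem]
{A Short Proof of Biegert's Representation Theorem for
Lattice Homomorphisms between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

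\begin{abstract}
 Let $\Omega_1,\Omega_2\subset\IR^N$ be open and $p,q\in(1,\infty)$.
 By a theorem of Biegert, a vector lattice homomorphism
 $T:W^{1,p}_0(\Omega_1)\to W^{1,q}(\Omega_2)$ is given quasi everywhere by
 $Tu=(u\circ\xi)g$, where $\xi:\Omega_2\to\Omega_1$ and $g:\Omega_2\to[0,\infty)$.
 In Theorem \ref{thm:main} we obtain this result together with his two versions
 for non-vanishing boundary values, and we remove the boundedness assumption
 from the last of them. The whole proof consists of a compactness argument
 (Theorem \ref{thm:art}) and the summation of one series
 (Lemma \ref{lem:control}). It needs no representing measures, no Lebesgue points,
 no capacity estimates for $\xi$ and no continuity of $T$.
 The compactness argument also gives Biegert's abstract representation theorem,
 without its regularizability hypothesis (Corollary \ref{cor:art}).
\end{abstract}

\maketitle

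{\smaller[1]\tableofcontents}

\section{Introduction}

Let $X$ and $Y$ be non-empty sets. Two mappings $\xi:Y\to X$ and $g:Y\to\IR$
turn a function $u$ on $X$ into the function $(u\circ\xi)g$ on $Y$. An operator
which arises in this way is called a weighted composition operator. Operators
which preserve enough of the structure of a function space are often forced to
have this form.

For surjective linear isometries between spaces of continuous functions on compact
spaces this is the theorem of Stefan Banach \cite{banach} and Marshall Stone
\cite{stone}. For linear isometries of $L^p(0,1)$ with $1\le p<\infty$, $p\neq2$,
it was proved by John Lamperti in 1958 \cite{lamperti}. Multiplicative
representations of disjointness preserving operators on vector lattices were
studied by Yuri Abramovich in 1983 \cite{abramovich}. In 2008 Markus Biegert
\cite[Theorem 4.4]{biegert} showed that every vector lattice homomorphism
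$T:W^{1,p}_0(\Omega_1)\to W^{1,q}(\Omega_2)$ satisfies
\[
  Tu=(u\circ\xi)g\qquad\text{$\Capa_q$-quasi everywhere on $\Omega_2$},
\]
where $u$ and $Tu$ stand for arbitrary quasi continuous representatives. He also
proved two versions which involve traces on the boundary
\cite[Theorems 4.8 and 4.13]{biegert}. Biegert and Robin Nittka \cite{nittka} used
representations of this kind to study isometries of Sobolev spaces. Related results
were found by H.~van Imhoff \cite{imhoff} for ordered spaces of continuous functions,
with an application to Sobolev spaces, and by Daniel Lenz, Marcel Schmidt and
Melchior Wirth \cite{lenz} for order isomorphisms which intertwine Dirichlet forms.

The only earlier proof of Biegert's theorem in full generality that we know of
is the original one. It has two stages. The first treats continuous $u$ with
compact support. The function $Tu$ is mollified, and the theorems of Hahn--Banach and
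Riesz--Markov attach a sequence of Radon measures to each point of $\Omega_2$.
Partitions of unity and the quasi everywhere existence of Lebesgue points then show
that these measures concentrate at one point. The second stage passes to general
$u$. It rests on the automatic continuity of $T$, on quasi everywhere convergent
subsequences, and on estimates for the capacity of $\xi^{-1}(A)$ which use the
Choquet property. This stage is repeated for each of the three theorems, and the
third requires in addition an extension of $\xi$ and $g$ to the boundary.

In this article we prove the formula for a general $u$ directly, so that there
is no second stage. The key observation is that a quasi continuous Sobolev
function $u$ is continuous at \emph{every} point, and vanishes at infinity, up to an
error $\eps w$. Here $\eps>0$ is arbitrary and $w$ is one fixed function in the
domain of $T$. A positive operator turns this error into $\eps Tw$, which disappears
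as $\eps\to0$. For this reason the elementary argument for spaces of continuous
functions can be applied to $u$ itself.

The devices which we combine are familiar. The point $\xi(y)$ is the usual support
point from the theory of separating maps; see for instance Jarosz \cite{jarosz}.
We collect exceptional sets by working in a countable vector space over $\IQ$,
as one does when constructing regular conditional probabilities. The series
$\sum k|u-u_k|$ is the classical way to pass from norm convergence to relatively
uniform convergence; a similar series proves that positive operators on Banach
lattices are continuous \cite[Theorem II.5.3]{schaefer}. Absorbing the exceptional
set of a quasi continuous function into a function of small norm is standard in
potential theory; see for instance \cite[Lemma 3.19]{relcap}. For an earlier
order theoretic treatment of quasi continuous functions see Feyel and
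de La Pradelle \cite{feyel}. What we add is Definition \ref{def:control} and its use
to bypass both stages of the original proof. No result of \cite{biegert} is used.

Section \ref{sec:pre} contains the definitions and the standard facts which give
the theorem its meaning. In Section \ref{sec:abstract} we represent positive local
operators on the functions singled out by Definition \ref{def:control}. In
Section \ref{sec:sobolev} we check that quasi continuous Sobolev functions are among
them (Subsection \ref{ss:control}) and deduce the main theorem
(Subsection \ref{ss:main}). Section \ref{sec:examples} collects some by-products and
examples.

\section{Preliminaries and Setting}\label{sec:pre}

Throughout, $\Omega\subset\IR^N$ is open and non-empty, $p\in(1,\infty)$, and
functions are real-valued. A linear mapping $T$ between vector lattices is a
\emph{lattice homomorphism} if $T|u|=|Tu|$ for all $u$.

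\subsection{Function Spaces}

We write $\cD(\Omega)$ for the test functions on $\Omega$ and give $W^{1,p}(\Omega)$
the norm defined by $\norm{v}^p=\sum_{|\alpha|\le1}\norm{D^\alpha v}_{L^p(\Omega)}^p$.
For $X=\Omega$ or $X=\overline\Omega$ let $V$ be the closure of
$W^{1,p}(\Omega)\cap C_c(X)$ in $W^{1,p}(\Omega)$. In the first case $V$ is the
usual space $W^{1,p}_0(\Omega)$. In the second case we denote it by
$\cW^{1,p}(\Omega)$. In both cases $V$ is a Banach space and
\begin{equation}\label{eq:modulus}
  |v|\in V\quad\text{and}\quad\norm{\,|v|\,}=\norm{v}\qquad\text{for all }v\in V.
\end{equation}
For $W^{1,p}(\Omega)$ in place of $V$ this is \cite[Lemma 7.6]{gilbarg}. It passes
to $V$ because $v_n\to v$ implies $|v_n|\to|v|$ weakly, and $V$ is weakly closed.

\subsection{Capacities and Quasi Continuity}

The \emph{classical capacity} $\Capa_p(A)$ of $A\subset\IR^N$ is the infimum of
$\norm{v}^p$ over all $v\in W^{1,p}(\IR^N)$ such that $v\ge1$ a.e.\ on an open set
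containing $A$. The \emph{relative capacity} $\Capa_{p,\Omega}(A)$ of
$A\subset\overline\Omega$, due to Arendt and Warma \cite{warma} for $p=2$ and to
Biegert \cite{relcap} in general, is the infimum of $\norm{v}^p$ over all
$v\in\cW^{1,p}(\Omega)$ such that $v\ge1$ a.e.\ on $O\cap\Omega$ for an open set $O$
containing $A$.

On $X=\Omega$ we always use $\Capa_p$, and on $X=\overline\Omega$ we always use
$\Capa_{p,\Omega}$. A set of capacity zero is \emph{polar}, and
\emph{quasi everywhere} (q.e.) means outside a polar set. A function $u:X\to\IR$ is
\emph{quasi continuous} if there are open subsets $O$ of $X$ of arbitrarily small
capacity for which $u|_{X\setminus O}$ is continuous.

\begin{theorem}\label{thm:rep}
  Both capacities are countably subadditive. Each element of $W^{1,p}(\Omega)$
  agrees a.e.\ with a quasi continuous function on $\Omega$, and each element of
  $\cW^{1,p}(\Omega)$ agrees a.e.\ on $\Omega$ with a quasi continuous function on
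  $\overline\Omega$. In either case two such representatives agree q.e.
\end{theorem}

For $\Capa_p$ see Adams and Hedberg \cite[Proposition 6.1.2 and Theorem 6.1.4]{adams}
and Mal\'y and Ziemer \cite[Section 2.1]{maly}. For $\Capa_{p,\Omega}$ see
\cite[Theorems 3.7 and 3.22]{relcap}. This is all the potential theory we use, and
it is already needed to state the main theorem.

By subadditivity the quasi continuous functions form a vector lattice. A polar set
lies in open sets of arbitrarily small capacity, so a quasi continuous function
remains quasi continuous when it is changed on a polar set. Hence the quasi
continuous representatives of a Sobolev function are exactly the members of its
class in the refined Sobolev spaces of \cite{biegert}.

\subsection{Equivalence Classes of Functions}\label{ss:equi}

Following \cite{biegert}, a \emph{nullspace} on a set $Y$ is a family $\cN$ of
subsets of $Y$ which contains $\emptyset$ and is stable under countable unions.
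Once a nullspace is fixed, ``a.e.'' means ``outside some member of $\cN$''. We write
$\sF(Y,\cN)$ for the vector lattice of all functions on $Y$ modulo equality a.e.

\section{Abstract Representation Theorem}\label{sec:abstract}

In this section $X$ is a non-empty locally compact separable metric space with a
nullspace $\cN_X$, and $Y$ is a set with a nullspace $\cN_Y$. Further, $E$ is a vector
space of functions (not of equivalence classes) on $X$. A \emph{bump at $x\in X$} is a
non-negative function in $C_c(X)$ which equals $1$ in a neighbourhood of $x$.

\begin{definition}\label{def:control}
  A function $u\in E$ is \emph{controlled} if there is $w\in E$ such that the
  following holds for every $\eps>0$.
  \begin{itemize}
    \item[(C1)] $|u|\le\eps w$ a.e.\ outside some compact subset of $X$.
    \item[(C2)] Every $x\in X$ has a neighbourhood on which
                $|u-u(x)|\le\eps+\eps w$ a.e.
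  \end{itemize}
\end{definition}

For example, every $u\in E\cap C_c(X)$ is controlled, with $w=0$.

\begin{theorem}\label{thm:art}
  Let $T:E\to\sF(Y,\cN_Y)$ be linear, and suppose that
  \begin{enumerate}
    \item for every $x\in X$ the space $E$ contains bumps at $x$ with support in any
          given neighbourhood of $x$;
    \item $Tv\ge0$ whenever $v\in E$ and $v\ge0$ a.e.;
    \item $T\varphi\cdot T\psi=0$ whenever $\varphi,\psi\in E$ are bumps with
          disjoint supports.
  \end{enumerate}
  Then there are $\xi:Y\to X$ and $g:Y\to[0,\infty)$ such that for every controlled
  $u\in E$
  \[ Tu=(u\circ\xi)g\qquad\text{a.e.\ on }Y. \]
\end{theorem}

\begin{proof}
  For $v\in E$ we fix a representative of $Tv$ and call it $Tv$ again. For each pair
  $(B,B')$ from a countable base of $X$ choose a bump in $E$ which equals $1$ on $B$
  and has support in $B'$, if there is one. This gives a countable set
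  $\Phi\subset E$ of bumps which still has property (1).

  \smallskip\noindent{\bf Step 1:} Definition of $\xi$ and $g$.
  Since $\Phi$ is countable, the following holds for all $y$ outside a set
  $N_0\in\cN_Y$: we have $T\varphi(y)\ge0$ for all $\varphi\in\Phi$, and
  $T\varphi(y)\,T\psi(y)=0$ for all $\varphi,\psi\in\Phi$ with disjoint supports.
  Let $y\notin N_0$. Two distinct points of $X$ carry bumps from $\Phi$ with disjoint
  supports. Hence every $x\in X$, with at most one exception, has the property that
  \begin{equation}\label{eq:miss}
    T\psi(y)=0\quad\text{for some bump $\psi\in\Phi$ at $x$.}
  \end{equation}
  Let $\xi(y)$ be the exceptional point, or any point of $X$ if there is none. Choose a
  bump $\varphi_y\in\Phi$ at $\xi(y)$ and put $g(y):=T\varphi_y(y)\ge0$. On $N_0$ let
  $g:=0$ and let $\xi$ be constant.

  \smallskip\noindent{\bf Step 2:} The formula.
  Let $u$ and $w$ be as in Definition \ref{def:control}, and let $L$ be the
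  $\IQ$-linear span of $\Phi\cup\{u,w\}$. Since $L$ is countable, for a.e.\
  $y\notin N_0$ the functional
  \[ \ell:L\to\IR,\qquad \ell(v):=Tv(y), \]
  is $\IQ$-linear and satisfies $\ell(v)\ge0$ for all $v\in L$ with $v\ge0$ a.e.
  Fix such a $y$. For rational numbers $\eps>0$ and $r\ge u(\xi(y))+\eps$ consider
  \[ h:=u-\eps w-r\varphi_y\in L. \]
  By (C1) we have $h\le0$ a.e.\ outside a compact set, and by (C2) we have $h\le0$
  a.e.\ on an open neighbourhood of $\xi(y)$. Thus $h\le0$ a.e.\ outside a compact set
  $K$ with $\xi(y)\notin K$.

  Let $x\in K$. By (C2), $h$ is a.e.\ bounded above by a constant near $x$. So
  \eqref{eq:miss} provides $\psi\in\Phi$ and $m\in\IN$ such that $\ell(\psi)=0$ and
  $h\le m\psi$ a.e.\ on an open neighbourhood of $x$. Finitely many of these
  neighbourhoods cover $K$. As bumps are non-negative, we obtain
  \[ h\le m_1\psi_1+\dots+m_n\psi_n\quad\text{a.e.\ on }X,
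     \qquad\text{where }\ell(\psi_1)=\dots=\ell(\psi_n)=0. \]
  Therefore $\ell(h)\le0$, which reads
  \[ Tu(y)\le r\,g(y)+\eps\,Tw(y). \]
  Letting $\eps\to0$ and $r\to u(\xi(y))$ gives $Tu(y)\le u(\xi(y))g(y)$. The function
  $-u\in L$ satisfies (C1) and (C2) with the same $w$, so the opposite inequality
  holds as well.
\end{proof}

The next corollary is not needed for Sobolev spaces. It is
\cite[Theorem 3.5]{biegert}, without the assumptions that $Y$ is a topological space
and that $T$ maps into a regularizable space. As in \cite{biegert}, a subspace
$E\subset C_c(X)$ is \emph{rich} if for every cover $(O_n)_{n\in\IN}$ of $X$ by
relatively compact open sets it contains a locally finite partition of unity
$(\varphi_n)_n$ with $\varphi_n\ge0$ and $\supp\varphi_n\subset O_n$.

\begin{corollary}\label{cor:art}
  Let $E\subset C_c(X)$ be rich and let $T:E\to\sF(Y,\cN_Y)$ be linear and positive,
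  with $Tu\cdot Tv=0$ whenever $u$ and $v$ have disjoint supports. Then there are
  $\xi:Y\to X$ and $g:Y\to[0,\infty)$ such that $Tu=(u\circ\xi)g$ a.e.\ for every
  $u\in E$.
\end{corollary}

\begin{proof}
  Take $\cN_X:=\{\emptyset\}$. Every $u\in E$ is controlled, so we only have to check
  (1). Let $O_1$ be a relatively compact open neighbourhood of $x$ and let
  $K\subset O_1$ be a compact neighbourhood of $x$. Write $X\setminus K$ as a union of
  relatively compact open sets $O_2,O_3,\dots$. In the associated partition of unity,
  $\varphi_1$ equals $1$ on $K$ and has support in $O_1$.
\end{proof}

\section{Representation of Lattice Homomorphisms}\label{sec:sobolev}

\subsection{Quasi Continuous Sobolev Functions}\label{ss:control}

Let $(V,X)$ be $(W^{1,p}_0(\Omega),\Omega)$ or $(\cW^{1,p}(\Omega),\overline\Omega)$.
Let $E$ be the space of all functions on $X$ whose restriction to $\Omega$ represents
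an element of $V$. Let $\cN_X$ consist of the sets $A\subset X$ for which
$A\cap\Omega$ has Lebesgue measure zero.

\begin{lemma}\label{lem:control}
  Every quasi continuous $u\in E$ is controlled.
\end{lemma}

\begin{proof}
  Let $K_1\subset K_2\subset\cdots$ be compact subsets of $X$ whose interiors in $X$
  cover $X$. Choose $u_k\in E\cap C_c(X)$ with $\norm{u-u_k}\le2^{-k}$. Next choose
  an open subset $O_k$ of $X$ and $v_k\in E$ such that
  \[ u|_{X\setminus O_k}\text{ is continuous},\qquad \norm{v_k}\le2^{-k},\qquad
     v_k\ge k+\norm{u_k}_\infty\ \text{ a.e.\ on }O_k\cap K_k. \]
  This is possible by the definition of capacity, as soon as $O_k$ has small enough
  capacity. Indeed, for $X=\overline\Omega$ we take a multiple of a nearly optimal
  function in the definition of $\Capa_{p,\Omega}(O_k)$. For $X=\Omega$ we do the same
  with $\Capa_p(O_k)$ and then multiply by a function $\chi_k\in\cD(\Omega)$, fixed
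  beforehand, which equals $1$ on $K_k$. Multiplication by $\chi_k$ is a bounded
  operator from $W^{1,p}(\IR^N)$ to $V$.

  By \eqref{eq:modulus} the series
  \[ w:=\sum_{k=1}^\infty k\,\bigl(|u-u_k|+|v_k|\bigr) \]
  converges absolutely in $V$. Its terms are non-negative, so any representative
  $w\in E$ of the sum satisfies
  \begin{equation}\label{eq:dom}
    |u-u_k|+|v_k|\le\eps w\quad\text{a.e.\ whenever }k\ge1/\eps.
  \end{equation}
  This gives (C1), with the compact set $\supp u_k$.

  To prove (C2) let $x\in X$. Take $k\ge\max\{1/\eps,|u(x)|\}$ so large that $K_k$ is a
  neighbourhood of $x$. Since $u$ is continuous on the closed set $X\setminus O_k$, the
  set
  \[ G:=O_k\cup\{z\in X:|u(z)-u(x)|<\eps\} \]
  is open in $X$, and it contains $x$. By \eqref{eq:dom} we have, a.e.\ on
  $O_k\cap K_k$,
  \[ |u-u(x)|\le|u-u_k|+\norm{u_k}_\infty+k\le|u-u_k|+|v_k|\le\eps w. \]
  Hence $|u-u(x)|\le\eps+\eps w$ a.e.\ on the neighbourhood $G\cap K_k$ of $x$.
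\end{proof}

\subsection{Sobolev Spaces with Vanishing or Non-Vanishing Boundary Values}
\label{ss:main}

\begin{theorem}\label{thm:main}
  Let $p,q\in(1,\infty)$, let $\Omega_1$ and $\Omega_2$ be non-empty open subsets of
  $\IR^N$, and let
  \begin{align*}
    (V,X)&=(W^{1,p}_0(\Omega_1),\Omega_1)&&\text{or}&
    (V,X)&=(\cW^{1,p}(\Omega_1),\overline\Omega_1),\\
    (W,Y)&=(W^{1,q}(\Omega_2),\Omega_2)&&\text{or}&
    (W,Y)&=(\cW^{1,q}(\Omega_2),\overline\Omega_2).
  \end{align*}
  For every lattice homomorphism $T:V\to W$ there are $\xi:Y\to X$ and
  $g:Y\to[0,\infty)$ with the following property. If $u:X\to\IR$ is any quasi
  continuous representative of an element of $V$, and $f:Y\to\IR$ is any quasi
  continuous representative of its image under $T$, then
  \[ f(y)=u(\xi(y))\,g(y)\qquad\text{for quasi every }y\in Y. \]
\end{theorem}

\begin{proof}
  Take $E$ and $\cN_X$ as in Subsection \ref{ss:control}, with $\Omega=\Omega_1$, and
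  let $\cN_Y$ be the family of polar subsets of $Y$. For $v\in E$ let
  $\widetilde Tv\in\sF(Y,\cN_Y)$ be the class of the quasi continuous representatives
  of $Tv$. Linear combinations and moduli of quasi continuous functions are quasi
  continuous. So by the uniqueness in Theorem \ref{thm:rep} the mapping $\widetilde T$
  is linear and $\widetilde T|v|=|\widetilde Tv|$.

  We check the hypotheses of Theorem \ref{thm:art} for $\widetilde T$. The bumps in
  (1) can be taken from $\cD(\Omega_1)$ if $X=\Omega_1$, and from the restrictions of
  $\cD(\IR^N)$ if $X=\overline\Omega_1$. If $v\ge0$ a.e., then
  $\widetilde Tv=\widetilde T|v|=|\widetilde Tv|\ge0$, which is (2). Bumps with
  disjoint supports satisfy $|\varphi-\psi|=\varphi+\psi$. Hence
  $|\widetilde T\varphi-\widetilde T\psi|=\widetilde T\varphi+\widetilde T\psi$, and
  squaring gives (3). Theorem \ref{thm:art} now provides $\xi$ and $g$, and by
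  Lemma \ref{lem:control} its formula holds for every quasi continuous $u\in E$.
\end{proof}

The cases $(X,Y)=(\Omega_1,\Omega_2)$, $(\overline\Omega_1,\Omega_2)$ and
$(\overline\Omega_1,\overline\Omega_2)$ are Theorems 4.4, 4.8 and 4.13 of
\cite{biegert}. The last of these is stated there for bounded $\Omega_1$ only.

\section{Examples and Remarks}\label{sec:examples}

\begin{remark}{\bf (Preimages of polar sets)}
  If $P\subset X$ is polar, then its indicator function is a quasi continuous
  representative of $0\in V$. Theorem \ref{thm:main} therefore shows that
  $\xi^{-1}(P)\cap\{g>0\}$ is polar. In \cite{biegert} this has to be established
  first, and it is the purpose of the capacity estimates.
\end{remark}

\begin{remark}{\bf (Other spaces)}
  The norm of $W$ played no role. The proof applies to every lattice homomorphism from
  $V$ into a space $\sF(Y,\cN_Y)$, for example into $L^q(\mu)$ for any measure $\mu$.
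  One may also take $V=L^p(\Omega)$ with $1\le p<\infty$ and $X=\Omega$. Then the proof
  of Lemma \ref{lem:control} works for every representative $u$: Lusin's theorem
  supplies sets $O_k$ of small measure, and $v_k$ is a multiple of the indicator
  function of $O_k$.
\end{remark}

\begin{example}{\bf (Both conditions are needed)}
  Let $X=(-1,1)$ with the Lebesgue null sets, let $Y$ be a single point with
  $\cN_Y=\{\emptyset\}$, and let $E$ consist of all representatives of elements of
  $W^{1,p}(-1,1)$. For $v\in E$ let $\tilde v\in C([-1,1])$ be the continuous
  representative. The functionals $T_0v:=\tilde v(0)$ and $T_1v:=\tilde v(1)$ satisfy
  the hypotheses of Theorem \ref{thm:art}. For $T_0$, testing with bumps forces
  $\xi=0$ and $g=1$. The formula then fails for the indicator function of $\{0\}$,
  which satisfies (C1). For $T_1$, testing with bumps forces $g=0$. The formula then
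  fails for the constant function $1$, which satisfies (C2).
\end{example}

\end{document}
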